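\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\M}{\mathcal{M}}
\newcommand{\swap}[1]{\overset{#1}{\leftrightarrow}}

\title{Generating the mapping class group by three elements of order 3 or 4: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Monden's theorem that, in genus at least three, 3 elements of order 3 generate the mapping class group of a closed oriented surface, and so do 4 elements of order 4. One lemma serves for both orders, and there is no division into cases according to the genus. The proof also shows that 3 elements of order 4 are enough.
\end{abstract}

\section{Introduction}
Write $\M_g$ for the mapping class group of the closed, connected, oriented surface $\Sigma_g$ of genus $g$.

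Humphries \cite{Hu} found $2g+1$ Dehn twists that generate $\M_g$. Far fewer generators are needed if they are allowed to be torsion elements. Brendle and Farb \cite{BF} used 3 torsion elements, or 6 involutions when $g\geq3$. Korkmaz used 2 elements of order $4g+2$ when $g\geq 3$ \cite{Ko1}, and 3 involutions when $g\geq8$ \cite{Ko2}. Monden \cite{Mo} proved that for every $g\geq3$ one can use 3 elements of order 3, or 4 elements of order 4. Lanier \cite{La} obtained 3 generators of any order $k\geq6$ when $g\geq(k-1)^2+1$, by a construction that does not apply to the orders 3 and 4.

This paper gives a simpler proof of Monden's theorem, and saves one generator of order 4. We have not found this improvement in the literature.

\begin{maintheorem}
Let $g\geq3$. Then $\M_g$ is generated by 3 elements of order 3. It is also generated by 3 elements of order 4, and hence by 4 such elements.
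\end{maintheorem}

The proof in \cite{Mo} writes a Dehn twist in terms of the generators by means of the lantern relation. The generators must therefore move the curves of a lantern in a prescribed way. They are built separately for two classes of genera in order 3, and for four classes in order 4. Here we check only that a Dehn twist \emph{normalizes} the subgroup they generate (Lemma~\ref{key}). This removes the constraint coming from the lantern, and for each order a single pair of formulas works in every genus.

Several ingredients come from earlier work. Monden already uses elements of order 3 acting on overlapping pairs of handles, and he builds his elements of order 4 as alternating products of roots of separating twists. We use both ideas. Conjugating one generator by a Dehn twist to get another is done in \cite{Ko1,Mo,La}. The computation \eqref{q} below is a device of Korkmaz \cite[proof of Theorem 5]{Ko2}. The closing appeal to perfectness is familiar from work on normal generators, for instance \cite{LM}.

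\section{Preliminaries}
Curves are unoriented, simple and closed, and are taken up to isotopy. Mapping classes are composed from right to left. The right-handed Dehn twist about $c$ is written $T_c$. Recall from \cite[Chapter 3]{FM} that $T_c$ determines $c$, that $uT_cu^{-1}=T_{u(c)}$ for $u\in\M_g$, that twists about disjoint curves commute, and that $T_cT_dT_c=T_dT_cT_d$ if $c$ and $d$ meet once.

Let $P$ be the rectangle $[0,g]\times[-\frac12,\frac12]$ with $g$ round holes of radius $\frac14$, the $i$th centered at $(i-\frac12,0)$. We take $\Sigma_g$ to be the double of $P$, so that each properly embedded arc in $P$ doubles to a curve. Define the following curves (Figure~\ref{fig}).
\begin{itemize}
\item For $1\leq i\leq g$, let $\beta_i$ be the boundary of the $i$th hole. Let $\alpha_i$ be the double of the vertical segment from this hole to the bottom of $P$ if $i$ is odd, and to the top of $P$ if $i$ is even.
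\item For $1\leq i\leq g-1$, let $\gamma_i$ be the double of the segment of the $x$-axis between the holes $i$ and $i+1$. Let $\delta_i$ be the double of the segment $x=i$.
\end{itemize}
We set $T_{\delta_i}=1$ for $i\leq0$ and for $i\geq g$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=2.5cm,y=2.5cm]
\draw (0,-0.5) rectangle (4,0.5);
\foreach \k in {1,2,3,4}{
  \draw[thick] (\k-0.5,0) circle (0.25);
  \node at (\k-0.5,0) {$\beta_{\k}$};}
\foreach \k in {1,3}{
  \draw[thick] (\k-0.5,-0.25) -- (\k-0.5,-0.5);
  \node[right] at (\k-0.5,-0.39) {$\alpha_{\k}$};}
\foreach \k in {2,4}{
  \draw[thick] (\k-0.5,0.25) -- (\k-0.5,0.5);
  \node[right] at (\k-0.5,0.37) {$\alpha_{\k}$};}
\foreach \k in {1,2,3}{
  \draw[thick] (\k-0.25,0) -- (\k+0.25,0);
  \node[above] at (\k+0.12,0) {$\gamma_{\k}$};
  \draw[dashed] (\k,-0.5) -- (\k,0.5);
  \node[above] at (\k,0.5) {$\delta_{\k}$};}
\end{tikzpicture}
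\caption{The half $P$ of $\Sigma_g$, for $g=4$}
\label{fig}
\end{figure}

Sliding $\alpha_1$ around the left of the first hole puts it on the same side as $\alpha_2$. Thus $\alpha_1,\alpha_2,\beta_1,\dots,\beta_g,\gamma_1,\dots,\gamma_{g-1}$ are the usual \emph{Humphries curves}.

\begin{theorem}[Humphries \cite{Hu}]\label{hum}
For $g\geq2$, the twists about the Humphries curves generate $\M_g$.
\end{theorem}

\begin{theorem}[Powell \cite{Po}]\label{pow}
For $g\geq3$, every abelian quotient of $\M_g$ is trivial.
\end{theorem}

Theorem~\ref{pow} is elementary once Theorem~\ref{hum} is known. All twists about nonseparating curves are conjugate, so they have a common image $t$ in an abelian quotient. Any lantern relation among such twists gives $t^4=t^3$; see \cite[Theorem 5.2]{FM}.

A \emph{chain} is a sequence $X=(c_1,\dots,c_n)$ of curves in which consecutive curves meet once and all other pairs are disjoint. We put
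\[
R_X=T_{c_1}\cdots T_{c_n},\qquad
\Delta_X=(T_{c_1}\cdots T_{c_n})(T_{c_1}\cdots T_{c_{n-1}})\cdots(T_{c_1}T_{c_2})T_{c_1}.
\]
The next lemma collects the classical facts about these two elements.

\begin{lemma}\label{chain}
Let $X=(c_1,\dots,c_n)$ be a chain, with regular neighborhood $N$.
\begin{enumerate}
\item[(a)] $R_X(c_j)=c_{j+1}$ for $j<n$, and $\Delta_X(c_j)=c_{n+1-j}$ for all $j$. Moreover $\Delta_X^2=R_X^{n+1}$.
\item[(b)] If $n$ is odd, then $N$ has two boundary curves $d,d'$, and $R_X^{n+1}=T_dT_{d'}$.
\item[(c)] If $n$ is even, then $N$ has genus $n/2$ and one boundary curve $d$, and $\Delta_X^4=R_X^{2n+2}=T_d$.
\end{enumerate}
\end{lemma}

Part (a) restates standard identities in the braid group $B_{n+1}$, whose defining relations the $T_{c_j}$ satisfy; $\Delta_X$ is the image of Garside's half twist \cite{Ga}, \cite[Section 1.3]{KT}. Parts (b) and (c) are the chain relation \cite[Proposition 4.12]{FM}. If the chain in (c) lies in a subsurface of genus $n/2$ with connected boundary, then the complement of $N$ there is an annulus, so $d$ is the boundary of that subsurface.

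\section{Generation by 3 elements of order 3}
In this section and the next, $g\geq3$.

\subsection{Construction of two elements of order 3}
For $0\leq i\leq g$, let $S_i$ be the part of $\Sigma_g$ where $i-1\leq x\leq i+1$. It contains the chain $X_i$, where
\begin{gather*}
X_0=(\beta_1,\alpha_1),\qquad X_g=(\beta_g,\alpha_g),\\
X_i=(\alpha_i,\beta_i,\gamma_i,\beta_{i+1},\alpha_{i+1})\quad(1\leq i\leq g-1).
\end{gather*}
Put $\rho_i=R_{X_i}^2$. We claim that
\begin{equation}\label{cube}
\rho_i^3=T_{\delta_{i-1}}T_{\delta_{i+1}}\qquad(0\leq i\leq g).
\end{equation}
For $i=0$ and $i=g$ this is Lemma~\ref{chain}(c), since $S_i$ is a torus with one boundary curve. For the other $i$, one of $\alpha_i,\alpha_{i+1}$ reaches the top of $P$ and the other reaches the bottom. So $X_i$ cuts each planar half of $S_i$ into a left disc and a right disc. The two left discs glue to an annulus adjoining $\delta_{i-1}$, or to a disc if $i=1$. The two right discs glue to an annulus adjoining $\delta_{i+1}$, or to a disc if $i=g-1$. Now Lemma~\ref{chain}(b) gives \eqref{cube}.

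Define
\[
f=\rho_1^{-1}\rho_3\,\rho_5^{-1}\rho_7\cdots,\qquad
h=\rho_0\,\rho_2^{-1}\rho_4\,\rho_6^{-1}\cdots,
\]
using all odd, respectively even, indices up to $g$. The factors of each product have disjoint supports. Hence they commute, and by \eqref{cube} their cubes telescope to give $f^3=h^3=1$.

By Lemma~\ref{chain}(a),
\begin{equation}\label{zero}
\rho_0(\alpha_1)=R_{X_0}^3(\beta_1)=\Delta_{X_0}^2(\beta_1)=\beta_1,
\end{equation}
and for $1\leq i\leq g-1$,
\begin{equation}\label{shift}
\rho_i(\alpha_i)=\gamma_i,\qquad \rho_i(\gamma_i)=\alpha_{i+1},\qquad \rho_i(\beta_i)=\beta_{i+1}.
\end{equation}
On curves in $S_i$, the element $f$ (for odd $i$) or $h$ (for even $i$) acts as its factor $\rho_i^{\pm1}$. In particular $f$ and $h$ are nontrivial, so both have order 3.

\subsection{Replacing the Dehn twist by a conjugate of $f$}
In the following lemma $f$ and $h$ are arbitrary, so that it applies to both orders.

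\begin{lemma}\label{key}
Suppose that $f,h\in\M_g$ satisfy two conditions:
\begin{enumerate}
\item[(i)] the orbit of $\alpha_1$ under $\langle f,h\rangle$ contains every Humphries curve;
\item[(ii)] $h(\alpha_1)=\beta_1$, and the curves $f(\alpha_1)$ and $hf(\alpha_1)$ are disjoint from each other and from $\alpha_1$ and $\beta_1$.
\end{enumerate}
Then $f$, $h$ and $\bar f=T_{\alpha_1}fT_{\alpha_1}^{-1}$ generate $\M_g$.
\end{lemma}

\begin{proof}
Let $G=\langle f,h,\bar f\rangle$, and let $A,B,C,D$ be the twists about $\alpha_1$, $\beta_1$, $f(\alpha_1)$, $hf(\alpha_1)$. Then $ABA=BAB$, and by (ii) each of $C,D$ commutes with all four twists.

Put $p=\bar ff^{-1}=AC^{-1}$, so that $G=\langle f,h,p\rangle$. The group $G$ contains $hph^{-1}=BD^{-1}$. It therefore contains $w=p\cdot hph^{-1}=ABC^{-1}D^{-1}$, and also
\begin{equation}\label{q}
q=wpw^{-1}=(AB)A(AB)^{-1}C^{-1}=BC^{-1}.
\end{equation}
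For $e=\pm1$ we now have
\begin{align*}
A^efA^{-e}&=A^eC^{-e}f=p^ef,\\
A^ehA^{-e}&=A^eB^{-e}h=p^eq^{-e}h,\\
A^epA^{-e}&=p.
\end{align*}
Thus $A$ normalizes $G$. By (i) and Theorem~\ref{hum}, the elements $f,h,A$ generate $\M_g$. So $G$ is normal in $\M_g$, and $\M_g/G$ is cyclic, generated by the image of $A$. Theorem~\ref{pow} gives $G=\M_g$.
\end{proof}

\subsection{Proof that the elements of order 3 generate}

\begin{theorem}\label{three}
With $f$ and $h$ as in Section 3.1, the elements $f,h,\bar f$ of order 3 generate $\M_g$.
\end{theorem}

\begin{proof}
The orbit of $\alpha_1$ under $\langle f,h\rangle$ contains $h(\alpha_1)=\beta_1$, by \eqref{zero}. If it contains $\alpha_i$ and $\beta_i$ with $i<g$, then by \eqref{shift} it contains $\gamma_i$, $\alpha_{i+1}$ and $\beta_{i+1}$. This proves (i). Since $f^3=h^3=1$ and $g\geq3$, we also get from \eqref{shift}
\[
f(\alpha_1)=f^{-2}(\alpha_1)=\rho_1^2(\alpha_1)=\alpha_2,\qquad
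h(\alpha_2)=h^{-2}(\alpha_2)=\rho_2^2(\alpha_2)=\alpha_3.
\]
So (ii) holds, and Lemma~\ref{key} applies.
\end{proof}

\section{Generation by 3 elements of order 4}

\subsection{Construction of two elements of order 4}
Consider the chains
\[
Y=(\alpha_1,\beta_1,\gamma_1,\beta_2,\dots,\gamma_{g-1},\beta_g),\qquad
Z=(\alpha_2,\beta_2,\gamma_2,\beta_3,\dots,\gamma_{g-1},\beta_g),
\]
of lengths $2g$ and $2g-2$, together with $X_0=(\beta_1,\alpha_1)$. Define
\[
\phi=\Delta_Y,\qquad \psi=\Delta_{X_0}\Delta_Z^{-1}.
\]
A regular neighborhood of $Y$ has genus $g$, so its boundary bounds a disc, and $\phi^4=1$ by Lemma~\ref{chain}(c). The chains $X_0$ and $Z$ lie on the two sides of $\delta_1$, which have genus $1$ and $g-1$. Hence $\Delta_{X_0}$ and $\Delta_Z$ commute, and both have fourth power $T_{\delta_1}$. Thus $\psi^4=1$.

By Lemma~\ref{chain}(a), $\phi$ reverses $Y$, and $\psi$ reverses both $X_0$ and $Z$. So each $u\in\{\phi,\psi\}$ exchanges two curves $c,d$ that meet once, namely the middle curves of a reversed chain. Orient them so that $u_*[c]=[d]$ in homology. As $u$ preserves the algebraic intersection number, $u_*[d]=-[c]$. Hence $u^2\neq1$, and both $\phi$ and $\psi$ have order 4.

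\subsection{Proof that the elements of order 4 generate}

\begin{theorem}\label{four}
The elements $\phi$, $\psi$ and $\bar\phi=T_{\alpha_1}\phi T_{\alpha_1}^{-1}$ of order 4 generate $\M_g$.
\end{theorem}

\begin{proof}
Reading off the reversals, we see that $\phi$ and $\psi$ exchange the following pairs of curves:
\begin{align*}
\phi:&\quad \alpha_1\leftrightarrow\beta_g,\quad \beta_i\leftrightarrow\gamma_{g-i}\ \ (1\leq i\leq g-1),\\
\psi:&\quad \alpha_1\leftrightarrow\beta_1,\quad \alpha_2\leftrightarrow\beta_g,\quad \beta_i\leftrightarrow\gamma_{g+1-i}\ \ (2\leq i\leq g-1).
\end{align*}
These pairs form a single path through all the Humphries curves:
\[
\alpha_2\swap{\psi}\beta_g\swap{\phi}\alpha_1\swap{\psi}\beta_1\swap{\phi}\gamma_{g-1}\swap{\psi}\beta_2\swap{\phi}\gamma_{g-2}\swap{\psi}\cdots\swap{\psi}\beta_{g-1}\swap{\phi}\gamma_1.
\]
This is condition (i) for $(f,h)=(\phi,\psi)$. Further, $\psi(\alpha_1)=\beta_1$, $\phi(\alpha_1)=\beta_g$ and $\psi\phi(\alpha_1)=\alpha_2$. Since $g\geq3$, the curves $\beta_g$ and $\alpha_2$ are disjoint from each other and from $\alpha_1$ and $\beta_1$. So (ii) holds, and Lemma~\ref{key} applies.
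\end{proof}

For a generating set of exactly 4 elements of order 4, adjoin $\psi^{-1}$. It differs from $\psi$, and it sends $\alpha_1$ to $\beta_1$, whereas $\phi$ and $\bar\phi$ send $\alpha_1$ to $\beta_g$. With Theorems~\ref{three} and~\ref{four}, this proves the Main Theorem.

\section{Remarks}

\subsection{Genus one and two}
The hypothesis $g\geq3$ is necessary, as noted in \cite{Mo}. If a group is generated by elements of order $k$, then its abelianization has exponent dividing $k$. The abelianizations of $\M_1$ and $\M_2$ are $\mathbb Z_{12}$ and $\mathbb Z_{10}$ \cite[Section 5.1]{FM}, which excludes $k=3$ and $k=4$.

\subsection{The least number of generators}
Monden \cite[Section 5.2]{Mo} asks how many elements of order 3, or of order 4, are needed to generate $\M_g$. Since $\M_g$ is not cyclic, the Main Theorem shows that for $g\geq3$ the answer is 2 or 3 for both orders. The argument above does not decide between these values.

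\end{document}
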